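\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ot}{\widetilde{O}}

\title{List Decoding Folded Reed-Solomon Codes by Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
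Ashvinkumar, Habib and Srivastava gave two algorithms that list decode Folded Reed-Solomon (FRS) codes of rate $R$ up to radius $1-R-\eps$. One is deterministic and takes near-linear time, with a doubly exponential dependence on $1/\eps$. The other is randomized and takes time $\poly(1/\eps)\cdot\Ot(n)$.

We derive both theorems from one short argument. It gives a \emph{deterministic} decoder with running time $\poly(1/\eps)\cdot\Ot(n)$, whose existence they left open.

The decoder is the Misra-Gries frequent elements algorithm, run on affine subspaces, with one extra rule: two subspaces that meet without being nested are replaced by their intersection and their span. Its analysis is a counting argument that uses neither expanders nor probability.
\end{abstract}

\section{Introduction}

A code $\calC\subseteq\Sigma^N$ has rate $R=\frac1N\log_{|\Sigma|}|\calC|$. Its distance is the least fraction of coordinates on which two of its codewords differ.

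\paragraph{List Decoding.} A list decoder receives a word $g\in\Sigma^N$ and must produce the set $\calL(g,\eta)$ of codewords that differ from $g$ on less than an $\eta$ fraction of the coordinates. At rate $R$, short lists are impossible for radii beyond $1-R$, the \emph{list decoding capacity}.

\paragraph{Explicit Constructions.} Guruswami and Rudra~\cite{GR08} showed that Folded Reed-Solomon (FRS) codes can be decoded up to radius $1-R-\eps$ in time $n^{O(1/\eps)}$, where $n$ is the length before folding. The list was later shown to have size independent of $n$~\cite{KRSW23,Tamo24}, and then size $O(1/\eps^2)$~\cite{Sri25} and $O(1/\eps)$~\cite{CZ25}.

\paragraph{Algorithmic Challenges.} Following Guruswami~\cite{Gur11}, fast decoders first find an affine subspace $\calH$ of dimension $O(1/\eps)$ that contains the list. Goyal, Harsha, Kumar and Shankar~\cite{GHKS24} do this deterministically in time $\poly(1/\eps)\cdot\Ot(n)$. What remains is \emph{pruning}, the task of locating the list inside $\calH$.

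Ashvinkumar, Habib and Srivastava~\cite{AHS25} gave two pruning algorithms, with unrelated analyses. The first uses a hierarchy of expander graphs and yields a deterministic decoder with running time $(1/\eps)^{O(2^{1/\eps})}\cdot\Ot(n)$. The second samples coordinates from adaptively chosen distributions and yields a randomized decoder with running time $\poly(1/\eps)\cdot\Ot(n)$. These are Theorems~1.1 and~1.2 of their paper. They ask whether a decoder can be both deterministic and fully polynomial.

\subsection{Our Results}

Like~\cite{AHS25}, we take the subspace $\calH$ from~\cite{GHKS24}. Everything about pruning is proved here from scratch.

\subsubsection{Deterministic Fully Polynomial Time Pruning}

The following statement contains both theorems of~\cite{AHS25} and answers their question.

\begin{theorem}[Informal version of Corollary~\ref{cor:frs}]\label{thm:intro}
Fix any rate $R\in(0,1)$ and gap $\eps>0$. FRS codes of rate $R$ with a suitable folding parameter $O(1/\eps^2)$ have a deterministic list decoder for radius $1-R-\eps$ that runs in time $\poly(1/\eps)\cdot\Ot(n)$.
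\end{theorem}

\paragraph{Proof Technique.} Let $\calH$ have dimension $k$. Coordinate $i$ casts one vote for each point of the subspace $\calH_i=\{h\in\calH:h(i)=g(i)\}$, and we want the points with more than $(R+\eps)N$ votes. The only property of FRS codes we need is that the dimensions of the $\calH_i$ sum to at most about $RkN$~\cite{GK16}. We treat this sum as a budget.

Throwing away a family of \emph{pairwise disjoint} subspaces costs each point at most one vote. We throw such a family away if its dimensions sum to at least $k$, which can happen only about $RN$ times. We also throw it away if it has more than $1/\eps$ members, which happens fewer than $\eps N$ times. So every list codeword keeps a vote.

To obtain disjoint families, we \emph{uncross}: two subspaces that meet without being nested are traded for their intersection and their span. This costs no votes and no budget. When nothing crosses, the maximal subspaces are disjoint. If they cannot be thrown away, then they are few and their dimensions sum to less than $k$. They still cover the list, so we repeat inside each of them.

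\subsubsection{Pruning for General Linear Codes}

The deterministic pruning theorem of~\cite{AHS25} holds for every linear code of distance $\Delta$, at radius $\Delta-\eps$. Such a code need not satisfy the budget above. Theorem~\ref{thm:intro} does not depend on this generality, but we reprove it as well, with the same running time (Theorem~\ref{thm:general}). We keep the strategy of~\cite{AHS25}, which either recurses on a popular subspace or passes to pairwise intersections. The simplification is to intersect pairs inside the groups of \emph{distinct} subspaces that the Misra-Gries algorithm forms anyway. This makes the expanders unnecessary.

\subsection{Related Work}

The closest work is~\cite{AHS25}, which also uses the Misra-Gries algorithm as a subroutine. Goyal and Guruswami~\cite{GG25} give a shorter version of the analysis of the randomized algorithm and extend it to list recovery; their pruning remains randomized. An appendix of the recent preprint~\cite{LR26} gives deterministic near-linear time list recovery of FRS codes, with running times stated for a fixed gap to capacity. We have not compared its proof with ours in detail. Ordinary Reed-Solomon codes over prime fields can now be decoded deterministically up to capacity~\cite{BCPZZ26,Jer26}, in polynomial time with an exponent that depends on the gap.

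The ingredients of our proof are old. Cancelling distinct items is the idea of Boyer and Moore~\cite{BM91} and of Misra and Gries~\cite{MG82}. Uncrossing, with a quadratic potential to bound its length, is a standard technique of combinatorial optimization; see, for example,~\cite{EG77}. The dimension budget is the subspace design bound of Guruswami and Kopparty~\cite{GK16}. Srivastava~\cite{Sri25} used that bound, by induction on dimension, to prove the list size that appears in Theorem~\ref{thm:prune}. Subspace designs have also been combined with Brascamp-Lieb inequalities to bound list sizes~\cite{BCDZ25}. To our knowledge, pruning by uncrossing and cancelling is new.

\subsection{Discussion}

Our proof replaces the two algorithms of~\cite{AHS25} by one. It needs no expander construction, mixing lemma, weighted sampling or prior bound on the list size. We have not optimized the polynomial in $1/\eps$, and the exponent we prove is larger than that of their randomized algorithm. It would be interesting to lower it, and to see whether uncrossing also yields the optimal list size of Chen and Zhang~\cite{CZ25}.

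\section{Preliminaries}

\paragraph{Error-Correcting Codes.} All our codes are $\F_q$-linear subspaces of $(\F_q^m)^N$. We write $\Delta(g,h)$ for the fraction of the $N$ coordinates on which $g$ and $h$ differ, and $\calL(g,\eta)=\{h\in\calC:\Delta(g,h)<\eta\}$. A \emph{flat} is a nonempty affine subspace. Given a flat $\calH\subseteq\calC$ and a received word $g$, we put
\[
\calH_i=\{h\in\calH : h(i)=g(i)\}\qquad (i\in[N]).
\]

\begin{definition}\label{def:design}
A flat $\calH\subseteq\calC$ is a \emph{$\tau$-design} if every linear subspace $W$ of its direction space $\calH-\calH$ satisfies
\[
\sum_{i=1}^N\dim W_i\le\tau N\dim W,\qquad\text{where } W_i=\{w\in W:w(i)=0\}.
\]
\end{definition}

If $F\subseteq\calH$ is a flat with direction space $W$, then $F\cap\calH_i$ is empty or a translate of $W_i$. Hence, in a $\tau$-design,
\begin{equation}\label{eq:budget}
\sum_{i\,:\,F\cap\calH_i\neq\emptyset}\dim(F\cap\calH_i)\le\tau N\dim F.
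\end{equation}

\paragraph{Folded Reed-Solomon Codes.} Let $n=mN<q$, and let $\gamma\in\F_q^*$ have order at least $n$. The $m$-folded Reed-Solomon code of rate $R$ has one codeword for each $f\in\F_q[X]$ of degree less than $Rn$. Its $i$th symbol is
\[
\bigl(f(\gamma^{(i-1)m}),\,f(\gamma^{(i-1)m+1}),\,\dots,\,f(\gamma^{im-1})\bigr)\in\F_q^m .
\]
The next theorem is the only result we use without proof. It is also the starting point of~\cite{AHS25}.

\begin{theorem}[\cite{Gur11,GHKS24}]\label{thm:subspace}
There is an absolute constant $c\geq 1$ with the following property. Let $\eps\in(0,1)$, and let $\calC$ be an $m$-folded Reed-Solomon code of rate $R$ with $m\ge c/\eps^2$. Given $g$, a deterministic algorithm computes a basis of a flat $\calH\subseteq\calC$ of dimension at most $c/\eps$ with $\calL(g,1-R-\eps)\subseteq\calH$. It uses $\poly(m)\cdot\Ot(n)$ field operations.
\end{theorem}

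We include the known proof of the design bound, since it is short.

\begin{lemma}[\cite{GK16}]\label{lem:gk}
In an $m$-folded Reed-Solomon code of rate $R$, every flat of dimension $k\le m$ is a $\tau$-design for $\tau=\frac{mR}{m-k+1}$.
\end{lemma}
\begin{proof}
Let $W$ be a linear space of message polynomials of dimension $d$, where $1\le d\le k$. Choose a basis $f_1,\dots,f_d$ of monic polynomials with distinct degrees $e_1,\dots,e_d$. Let $M(X)$ be the matrix with entries $f_b(\gamma^aX)$ for $0\le a<d$ and $1\le b\le d$. The coefficient of $X^{e_1+\dots+e_d}$ in $\det M$ is the Vandermonde determinant of the distinct elements $\gamma^{e_1},\dots,\gamma^{e_d}$. So $\det M$ is a nonzero polynomial of degree at most $dRn$.

Let $x=\gamma^{(i-1)m+j}$ with $i\in[N]$ and $0\le j\le m-d$. Every $f\in W_i$ vanishes at $x,\gamma x,\dots,\gamma^{d-1}x$. After a change of basis of $W$, therefore, $\dim W_i$ columns of $M$ are divisible by $X-x$, and $\det M$ vanishes to order at least $\dim W_i$ at $x$. These points $x$ are distinct, so $(m-d+1)\sum_i\dim W_i\le dRn=dRmN$. Finally, $m-d+1\ge m-k+1$.
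\end{proof}

\paragraph{Uncrossing.} Two flats \emph{cross} if they meet and neither contains the other. We write $A\vee B$ for the affine span of $A\cup B$.

\begin{observation}\label{obs:uncross}
Replacing two crossing flats $A,B$ by $A\cap B$ and $A\vee B$
\begin{enumerate}
\item[(i)] does not decrease the number of flats that contain any given point;
\item[(ii)] preserves the sum of the dimensions;
\item[(iii)] increases the sum of the squared dimensions by at least $2$.
\end{enumerate}
\end{observation}
\begin{proof}
A point in one of $A,B$ lies in $A\vee B$, and a point in both also lies in $A\cap B$. This is (i). Let $a,b,r$ be the dimensions of $A$, $B$ and $A\cap B$. Taking a common point of $A$ and $B$ as the origin gives $\dim(A\vee B)=a+b-r$, which is (ii). Since $r<\min(a,b)$, we have $r^2+(a+b-r)^2-a^2-b^2=2(a-r)(b-r)\ge2$.
\end{proof}

\paragraph{Miscellanea.} We use the given basis to identify a $k$-dimensional flat $\calH$ with $\F_q^k$, and we store its subflats as linear systems in reduced row echelon form. For $k\ge1$, computing all the $\calH_i$ takes $O(mk^2N)$ field operations, and computing $\Delta(g,h)$ for one $h\in\calH$ takes $O(mkN)$. An intersection, a span, or a test of equality or containment takes $O(k^3)$ field operations; we call each of these a \emph{flat operation}. A multiset is stored as a list of its distinct members with counters. Updating a counter takes unit time, and a field operation takes time $\polylog(q)$.

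\section{A Deterministic Fully Polynomial-Time Pruning Algorithm}

Throughout this section, $\calH$ is a $\tau$-design of dimension $k$ and $s\ge1$ is an integer. We want to find
\[
\calL=\calH\cap\calL\Bigl(g,\frac{s}{s+1}(1-\tau)\Bigr).
\]
Equivalently, $\calL$ consists of the points that lie in more than $\frac{1+s\tau}{s+1}N$ of the sets $\calH_i$.

\paragraph{Warm-Up 1: A Line.} If $k=1$, each nonempty $\calH_i$ is a point or the whole line. By~\eqref{eq:budget} the line occurs at most $\tau N$ times, and we discard each copy. Then we discard $s+1$ distinct points at a time, for as long as possible. Each discard takes at most one vote from any point, and there are at most $\tau N+\frac{(1-\tau)N}{s+1}=\frac{1+s\tau}{s+1}N$ discards. So $\calL$ is among the at most $s$ distinct points that remain.

\paragraph{Warm-Up 2: A Plane.} If $k=2$, the votes for $h$ may come from many different lines through $h$, none of them frequent. Uncrossing two of these lines gives the point $h$ and the whole plane. We discard the plane, which takes one vote from each point and spends two units of the budget $2\tau N$. Two parallel lines can be discarded at the same price. What survives is at most one line, possibly repeated, and some points, which we treat as before.

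\subsection{Pruning in Any Dimension}

Fix a flat $F\subseteq\calH$ of dimension $d\ge1$. Call a set of subflats of $F$ \emph{heavy} if it has more than $s$ members, or if the dimensions of its members sum to at least $d$. For a multiset $\calT$ of flats, let $\min(\calT)$ and $\max(\calT)$ be the sets of its distinct minimal and maximal members under inclusion.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\underline{\textbf{Algorithm 1:} \textsc{Refine}}\\[3pt]
\underline{Input}: A flat $F\subseteq\calH$ of dimension $d\ge1$.\\
\underline{Output}: A set of subflats of $F$ that is not heavy and covers $F\cap\calL$.
\begin{enumerate}
\item For each $i\in[N]$, push $F\cap\calH_i$ onto a stack if it is nonempty. Let $\calT$ be the empty multiset.
\item While the stack is nonempty:
\begin{enumerate}
\item Pop a flat $A$. If $A$ crosses some $B\in\calT$, remove one copy of $B$ from $\calT$, and push $A\cap B$ and $A\vee B$. Otherwise add $A$ to $\calT$.
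\item While $\min(\calT)$ or $\max(\calT)$ is heavy, \emph{discard} that set (either one, if both are heavy) by deleting one copy of each of its members from $\calT$.
\end{enumerate}
\item Output $\max(\calT)$.
\end{enumerate}
\end{minipage}}
\end{center}

Discarding $\min(\calT)$ serves only to keep $\calT$ small. We prove correctness first; termination is part of Proposition~\ref{prop:time}.

\begin{lemma}\label{lem:correct}
\textsc{Refine}$(F)$ outputs at most $s$ flats. Their dimensions sum to at most $d-1$, and their union contains $F\cap\calL$.
\end{lemma}
\begin{proof}
Step 2(b) ensures that the output is not heavy, which gives the first two claims.

No two members of $\calT$ ever cross. So the members of $\min(\calT)$ are pairwise disjoint, as are those of $\max(\calT)$. Call a flat \emph{live} if it is on the stack or in $\calT$. By disjointness, a discard lowers the number of live flats containing any given point by at most one. By Observation~\ref{obs:uncross}(i), Step 2(a) never lowers it.

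Now we count the discards. Say that $a$ of the discarded sets have dimension sum at least $d$. Each of the other $b$ has at least $s+1$ members. Step 2(a) preserves the number of live flats and, by Observation~\ref{obs:uncross}(ii), their total dimension. These start at no more than $N$ and, by~\eqref{eq:budget}, no more than $\tau dN$. Therefore
\[
a+(s+1)b\le N\qquad\text{and}\qquad a\le\tau N,
\]
and so
\[
a+b=\frac{\bigl(a+(s+1)b\bigr)+sa}{s+1}\le\frac{1+s\tau}{s+1}\,N .
\]
A point of $F\cap\calL$ starts in more live flats than this. At the end the stack is empty, so the point lies in a member of $\calT$, and hence in a maximal one.
\end{proof}

\begin{proposition}\label{prop:time}
\textsc{Refine}$(F)$ halts after $O(s^2d^4N)$ flat operations.
\end{proposition}
\begin{proof}
The live and discarded flats together number at most $N$, and all lie in $F$. Their squared dimensions thus sum to at most $d^2N$. By Observation~\ref{obs:uncross}(iii), there are at most $d^2N/2$ uncrossings, and hence at most $N+d^2N$ pops. There are at most $N$ discards.

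After Step 2(b), $\calT$ has at most $s$ minimal members. Every member contains a minimal one. The members that contain a given minimal one form a chain, so at most $d+1$ of them are distinct. Thus $\calT$ never has more than $s(d+1)+1$ distinct members. Comparing all pairs, we can carry out each pop and each discard, together with the heaviness test that follows it, in $O(s^2d^2)$ flat operations.
\end{proof}

Repeating \textsc{Refine} finishes the pruning.

\begin{theorem}\label{thm:prune}
Let $\calH$ be a $\tau$-design of dimension $k\ge1$, and let $s\ge1$ be an integer. Given $g$ and a basis of $\calH$, a deterministic algorithm computes $\calH\cap\calL\bigl(g,\frac{s}{s+1}(1-\tau)\bigr)$ with $O\bigl((msk^2+s^2k^8)N\bigr)$ field operations. This set has at most $(s-1)k+1$ elements.
\end{theorem}
\begin{proof}
Compute the $\calH_i$ and start with the collection $\{\calH\}$. While the collection contains a flat $F$ of positive dimension, replace $F$ by the output of \textsc{Refine}$(F)$. By Lemma~\ref{lem:correct}, the collection always covers $\calL$, and each replacement lowers its total dimension by at least $1$ and raises its size by at most $s-1$. After at most $k$ replacements, it consists of at most $(s-1)k+1$ points. Output those that are close enough to $g$.

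The replacements cost $k\cdot O(s^2k^4N)\cdot O(k^3)$ field operations by Proposition~\ref{prop:time}. Computing the $\calH_i$ and checking the points costs $O(msk^2N)$.
\end{proof}

\subsection{Deterministic Fully Polynomial Time List Decoding for FRS Codes}

By Lemma~\ref{lem:gk}, Theorem~\ref{thm:prune} applies to every flat of dimension $k\le s\le m$ in an FRS code at radius $\frac{s}{s+1}\bigl(1-\frac{mR}{m-s+1}\bigr)$. This is exactly the radius reached by the randomized pruning of~\cite{AHS25}. Taking $s$ of order $1/\eps$ gives decoding up to capacity.

\begin{corollary}\label{cor:frs}
Let $R,\eps\in(0,1)$ and $m=\lceil 3c/\eps^2\rceil$, where $c$ is the constant of Theorem~\ref{thm:subspace}. Every $m$-folded Reed-Solomon code of rate $R$ and block length $N=n/m$ over $\F_q$ can be list decoded up to radius $1-R-\eps$ by a deterministic algorithm in time $\poly(1/\eps,\log q)\cdot\Ot(n)$. For $q=\poly(n)$, this is $\poly(1/\eps)\cdot\Ot(n)$.
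\end{corollary}
\begin{proof}
Theorem~\ref{thm:subspace} gives a flat $\calH\supseteq\calL(g,1-R-\eps)$ of dimension $k\le c/\eps$. If $k=0$, we check its only point. Otherwise $m\ge3k/\eps$, so $m-k\ge2k/\eps$. By Lemma~\ref{lem:gk}, $\calH$ is a $\tau$-design with
\[
\tau=\frac{mR}{m-k+1}\le R+\frac{k}{m-k}\le R+\frac\eps2 .
\]
For $s=\lceil2/\eps\rceil$ we have $\frac{s}{s+1}(1-\tau)\ge1-\tau-\frac1{s+1}\ge1-R-\eps$. Apply Theorem~\ref{thm:prune} and keep the codewords at distance less than $1-R-\eps$ from $g$. Since $k$, $s$ and $m$ are all $\poly(1/\eps)$, the time bound follows.
\end{proof}

\section{A Pruning Algorithm for General Linear Codes}

This section is independent of the previous one and assumes nothing about the code except linearity and distance. We work inside a fixed flat $\calH$.

\begin{lemma}\label{lem:cover}
Let $p\in(0,1]$, $r\ge0$ and $t\ge1$. Suppose that each of $A_1,\dots,A_t$ is empty or a flat of dimension at most $r$. Put $K=(2/p)^{2^{r+2}}$. With $O(tK)$ flat operations, one can deterministically find at most $K$ flats of dimension at most $r$ that cover every point lying in at least $pt$ of the $A_j$.
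\end{lemma}
\begin{proof}
Let $M=\lceil2/p\rceil$. Insert the $A_j$ one at a time into a multiset. Whenever it has $M$ distinct members, remove one copy of each and call these $M$ sets a \emph{group}. Fewer than $M$ distinct sets are left at the end; output the nonempty ones. If $r\ge1$ and some group was formed, list the $\binom M2$ pairwise intersections within every group. The two sets in a pair are distinct, so each intersection is empty or has dimension at most $r-1$. Recurse on this list with parameters $p^2/2$ and $r-1$, and output the result as well.

Let $x$ lie in at least $pt$ of the $A_j$ and in no leftover set. Then groups were formed, and there are at most $t/M$ of them. So the number $y$ of members of a group that contain $x$ has average at least $pM\ge2$. In particular, two distinct flats contain $x$, which forces $r\ge1$. By convexity, $y(y-1)$ has average at least
\[
pM(pM-1)\ge\frac{p^2}{2}M(M-1).
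\]
Hence $x$ lies in at least a $p^2/2$ fraction of the listed intersections. By induction on $r$, the recursive call covers it.

At recursion depth $j\le r$, the group size is $M_j=\lceil(2/p)^{2^j}\rceil\le(2/p)^{2^{j+1}}$. That level outputs fewer than $M_j$ flats, spends $O(M_j)$ flat operations per term of its list, and multiplies the length of the list by at most $M_j$. The bounds follow because every $M_j\ge2$ and $\prod_{j\le r}M_j\le K$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\calC\subseteq(\F_q^m)^N$ be an $\F_q$-linear code of distance $\Delta$, and let $\eps\in(0,\Delta)$. Given $g$ and a basis of a $k$-dimensional flat $\calH\subseteq\calC$, a deterministic algorithm computes $\calH\cap\calL(g,\Delta-\eps)$ in time $(2/\eps)^{O(2^k)}Nm\cdot\polylog(q)$.
\end{theorem}
\begin{proof}
We recurse on flats $F\subseteq\calH$, starting from $\calH$. If $F$ is a point, check its distance from $g$. Suppose that $\dim F=d\ge1$. Put $A_i=\emptyset$ if $F\subseteq\calH_i$, and $A_i=F\cap\calH_i$ otherwise. Since $F$ contains two distinct codewords, the first case occurs for at most $(1-\Delta)N$ coordinates. Every $h\in F\cap\calL(g,\Delta-\eps)$ therefore lies in at least $\eps N$ of the $A_i$. Lemma~\ref{lem:cover}, with $p=\eps$ and $r=d-1$, covers all such $h$ by at most $(2/\eps)^{2^{d+1}}$ flats of dimension less than $d$. Recurse on each of them.

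The recursion has depth at most $k$, and it has at most $\prod_{d=1}^k(2/\eps)^{2^{d+1}}\le(2/\eps)^{2^{k+2}}$ leaves. Each node costs $(2/\eps)^{O(2^k)}Nm$ field operations.
\end{proof}

\begin{thebibliography}{BCPZZ26}

\bibitem[AHS25]{AHS25} V.~Ashvinkumar, M.~Habib and S.~Srivastava. Algorithmic improvements to list decoding of Folded Reed-Solomon codes. arXiv:2508.12548, 2025.

\bibitem[BCDZ25]{BCDZ25} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp-Lieb inequalities. arXiv:2510.13775, 2025.

\bibitem[BCPZZ26]{BCPZZ26} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang and K.~Z.~Zheng. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005, 2026.

\bibitem[BM91]{BM91} R.~S.~Boyer and J~S.~Moore. MJRTY: a fast majority vote algorithm. In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.

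\bibitem[CZ25]{CZ25} Y.~Chen and Z.~Zhang. Explicit Folded Reed-Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. In \emph{STOC}, 2025. arXiv:2408.15925.

\bibitem[EG77]{EG77} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Annals of Discrete Mathematics}, 1:185--204, 1977.

\bibitem[GG25]{GG25} R.~Goyal and V.~Guruswami. Structure theorems (and fast algorithms) for list recovery of subspace-design codes. arXiv:2512.08017, 2025.

\bibitem[GHKS24]{GHKS24} R.~Goyal, P.~Harsha, M.~Kumar and A.~Shankar. Fast list decoding of univariate multiplicity and folded Reed-Solomon codes. In \emph{FOCS}, pages 328--343, 2024. arXiv:2311.17841.

\bibitem[GK16]{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36(2):161--185, 2016.

\bibitem[GR08]{GR08} V.~Guruswami and A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Transactions on Information Theory}, 54(1):135--150, 2008.

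\bibitem[Gur11]{Gur11} V.~Guruswami. Linear-algebraic list decoding of folded Reed-Solomon codes. In \emph{CCC}, 2011.

\bibitem[Jer26]{Jer26} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870, 2026.

\bibitem[KRSW23]{KRSW23} S.~Kopparty, N.~Ron-Zewi, S.~Saraf and M.~Wootters. Improved list decoding of Folded Reed-Solomon and multiplicity codes. \emph{SIAM Journal on Computing}, 2023.

\bibitem[LR26]{LR26} \emph{Explicit list-recoverable codes with nearly optimal list size at capacity}. arXiv:2612.22665, Appendix~D, 2026.

\bibitem[MG82]{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Science of Computer Programming}, 2(2):143--152, 1982.

\bibitem[Sri25]{Sri25} S.~Srivastava. Improved list size for Folded Reed-Solomon codes. In \emph{SODA}, 2025. arXiv:2410.09031.

\bibitem[Tam24]{Tamo24} I.~Tamo. Tighter list-size bounds for list-decoding and recovery of folded Reed-Solomon and multiplicity codes. \emph{IEEE Transactions on Information Theory}, 2024.

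\end{thebibliography}

\end{document}
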